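\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bE}{\mathbf{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\title{Below the logarithm: weak type $(1,1)$ bounds for the noise
operator and for symmetric convolution powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a maximal inequality at the endpoint $p=1$ for every symmetric
random walk on a countable abelian group: the maximum over the first $N$
steps has weak type $(1,1)$ constant at most $C(\log N)^{23/24}$, with $C$
universal. No moment, regularity or dimension assumption is made. For
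general reversible Markov chains the correct order is $\log N$, so that
commutativity alone improves the endpoint behavior. We give applications to
the noise operator on the Boolean cube and on $n$-fold product spaces
(where the constant is $O((\log n)^{23/24})$) and to convolution powers in
ergodic theory. The result falls short of deciding whether these constants
are bounded.
\end{abstract}

\section{Introduction}

Let $P$ be a reversible Markov operator and $f$ a probability density. At a
fixed time $t$, the set where $P^tf$ exceeds $\Lambda$ has measure at most
$1/\Lambda$. This paper is about the factor that is lost when $t$ may be
chosen separately at each point, that is, about the weak type $(1,1)$
constant of $\max_t P^tf$. In $L^p$ with $p>1$, and in $L\log L$, maximal
inequalities hold in complete generality, by the work of Stein \cite{Ste61}
and Rota \cite{Rot62}. In $L^1$ they can fail, as Ornstein showed
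\cite{Orn68}; see also \cite{Tao15}. An endpoint result therefore has to use
some structure of $P$.

The structure we consider is invariance under the translations of an
abelian group. A concrete case is the cube $\{-1,1\}^n$ with the noise
operators $T_\rho$, which keep each coordinate with probability $\rho$ and
resample it otherwise. Dimension-free maximal inequalities on the cube have
been studied since Harrow, Kolla and Schulman \cite{HKS}, but to our
knowledge it is open whether $\sup_\rho T_\rho$ is of weak type $(1,1)$
uniformly in $n$. A second case is that of the convolution powers of a
symmetric probability on $\Z$. Their $L^p$ theory, $p>1$, is in Bellow,
Jones and Rosenblatt \cite{BJR}, while the $L^1$ results require a second
moment \cite{BC} or some other control of the measure \cite{Wed}. For the
heat semigroup on $\mathbb{R}^n$ there has been rapid progress: Spector and
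Stockdale \cite{SS} obtained a constant $O(\log n)$, and Wang, Yu, Zhang,
Zhang and Zhao \cite{WYZZZ} obtained $O(\log\log n)$. These theorems do not
cover walks with jumps.

Reversibility alone gives a constant of order $\log N$ over $N$ steps, and
no better (Propositions \ref{general} and \ref{example}). Our contribution
is to show that a symmetric walk on an abelian group always does better
than this, by a power of $\log N$, whatever its step distribution. We do
not obtain a bound independent of $N$, so the two questions above remain
open. We first present the result for an abstract walk, then turn to
applications and to tightness.

\section{Main result}

\subsection{Setting}

Let $\Gamma$ be a countable set with the counting measure $|\cdot|$. We
write $\|\cdot\|$ for the norm of $\ell^2(\Gamma)$, and $a\lesssim b$ when
$a\le Cb$ with $C$ universal.

{\bf Assumption A:} $P$ is a symmetric Markov kernel on $\Gamma$ which is
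positive semidefinite on $\ell^2(\Gamma)$.

Positivity is only a convenience. A maximal inequality for a general
symmetric kernel $P$ follows by applying the one for $P^2$ to $f$ and to
$Pf$. Under {\bf (A)}, Stein's theorem \cite{Ste61} and its dual form read
\begin{equation}\label{stein}
\Big\|\sup_{t\ge0}|P^tg|\Big\|\lesssim\|g\|,\qquad
\Big\|\sum_iP^{n_i}g_i\Big\|\lesssim\Big\|\sum_ig_i\Big\|
\quad(g_i\ge0,\ n_i\ge0).
\end{equation}
The spectral theorem gives $\|(\Id-P)^aP^u\|\lesssim u^{-a}$ for $a=1,2$.
Summing second differences, we get for every integer $s\ge1$
\begin{equation}\label{deriv}
\|D_sg\|\lesssim\|g\|/s,\qquad\text{where }
D_sg=\max_{s\le u\le6s}|(\Id-P)P^ug|.
\end{equation}

From now on $f\ge0$ has sum $1$, and $N=2^L$. Let $(X_t)$ be the chain
started from the law $f$. The law of $X_t$ is $F_t=P^tf$.

\subsection{Filling and ages}

Our decomposition is the classical filling scheme of Chacon and Ornstein
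\cite{CO}, in the stopping time form of Rost \cite{Ros71}.

\begin{defn}[Filling at level $\lambda$]
Let $\lambda>0$. Define a randomized stopping time
$T\in\{0,\dots,8N\}\cup\{\infty\}$ and the functions
$m_t(x)=\P(T=t,X_t=x)$ recursively by
\[
m_t(x)=\min\Big(\P(T\ge t,X_t=x),\ \lambda-\sum_{i<t}m_i(x)\Big),
\]
the decision to stop at $(t,x)$ being made by an independent coin. The
{\em filled set} is $\Omega=\{x:\sum_tm_t(x)=\lambda\}$.
\end{defn}

Clearly $|\Omega|\le1/\lambda$. The chain is allowed to continue only at a
point which is full, so that almost surely
\begin{equation}\label{off}
t\le8N\ \text{ and }\ X_t\notin\Omega\quad\Longrightarrow\quad T\le t.
\end{equation}
For an event $E$ determined at time $T$ and a set of times $A$, put
$m^E_A(x)=\P(E,\ T\in A,\ X_T=x)$, and $m^E_i=m^E_{\{i\}}$. For any
family of disjoint sets $A$,
\begin{equation}\label{disjoint}
\sum_Am^E_A\le\lambda,\qquad\sum_A\|m^E_A\|^2\le\lambda\P(E).
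\end{equation}

We will sort the past of a time $t$ according to age. Fix an origin
$o\in\Z$. The {\em dyadic intervals} of length $2^l$ are the integer
intervals $[o+i2^l,o+(i+1)2^l)$. Let $a_l(t)$ be the left endpoint of the
one containing $t$, minus $2^{l+1}$, and put
\[
A_l(t)=[a_{l+1}(t),a_l(t)).
\]
The sets $A_l(t)$, $l\ge0$, are consecutive. Each consists of two or three
dyadic intervals of length $2^l$, and $2\cdot2^l<t-i<6\cdot2^l$ for
$i\in A_l(t)$.

\subsection{Warming up: one unit per scale}

The estimates of this subsection are direct consequences of the classical
tools above, and we claim no priority for them.

\begin{lemma}\label{scales}
Under {\bf (A)}, for integers $0\le d\le l$,
\[
\Big\|\sup_{t\in o+2^{l-d}\Z}\ \sum_{t-2^l<i\le t}P^{t-i}m_i^E\Big\|
\lesssim(d+1)\sqrt{\lambda\P(E)}.
\]
\end{lemma}
\begin{proof}
Cover $(t-2^l,t]$ by $[a_{l-d}(t),t]$ and the sets $A_{l'}(t)$,
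$l-d\le l'<l$. As $t$ runs through the grid, the intervals $[a_{l-d}(t),t]$
overlap at most three times. Bounding the supremum by the $\ell^2$ sum over
$t$, \eqref{stein} and \eqref{disjoint} show that they contribute
$O(\sqrt{\lambda\P(E)})$.

A dyadic interval $A=[a,b)\subset A_{l'}(t)$ contributes $P^{t-b}h_A$,
where $h_A=\sum_{i\in A}P^{b-i}m^E_i$. By \eqref{stein},
$\|\sup_uP^uh_A\|\lesssim\|m_A^E\|$. Summing squares over the $A$ of length
$2^{l'}$, each $l'$ also contributes $O(\sqrt{\lambda\P(E)})$.
\end{proof}

\begin{proposition}\label{general}
Under {\bf (A)}, $\ |\{\max_{t\le8N}F_t>\Lambda\}|\lesssim L/\Lambda$ for
all $\Lambda>0$.
\end{proposition}
\begin{proof}
Outside $\Omega$ we have $F_t=\sum_{i\le t}P^{t-i}m_i$, by \eqref{off}.
Lemma \ref{scales} with $d=l=L+4$ bounds the measure in question by
$1/\lambda+CL^2\lambda/\Lambda^2$. Take $\lambda=\Lambda/L$.
\end{proof}

\subsection{The commutative case}

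To do better, we have to show that most of the $L$ scales do not bring an
independent contribution. This needs a stronger hypothesis.

{\bf Assumption A':} $\Gamma$ is an abelian group and $Pg=\mu*g$, where
$\mu$ is a symmetric probability on $\Gamma$.

Our main result is proved in the Appendix.

\begin{theorem}\label{main}
There is a universal constant $C$ such that, under {\bf (A')}, for all
$N\ge2$, $f\in\ell^1(\Gamma)$ and $\Lambda>0$,
\[
\Big|\Big\{x:\max_{0\le t\le N}|P^tf(x)|>\Lambda\Big\}\Big|
\le C(\log N)^{23/24}\,\frac{\|f\|_1}{\Lambda}.
\]
\end{theorem}

{\bf Comments.} The bound of Proposition \ref{general} is saturated when
the position of the chain carries information about the stopping time $T$,
and loses part of it at each scale of ages. We show that a commutative walk
loses very little at most scales. There are two reasons for this.

First, consider the moment at which the density $F_t(X_t)$ seen along the
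path falls. At most scales, this moment hardly moves when a block of
earlier increments is resampled. This follows from Plancherel's theorem in
the time variable.

Second, it follows that a block of increments taken after $T$ can be
exchanged with any of many blocks taken before $T$, leaving the final
position unchanged and $T$ almost unchanged. Given the final position, the
late blocks are nearly independent, hence so are the early ones, pairwise.
But many nearly independent variables cannot all be correlated with $T$.
This last step is a second moment computation of the kind found in finite
forms of de Finetti's theorem \cite{DF}.

\section{Applications}

\subsection{The noise operator on product spaces}

Let $\pi=\pi_1\otimes\dots\otimes\pi_n$ be a product of probabilities on
finite sets. Let $T_\rho f(x)$ be the expectation of $f$ after each
coordinate $x_i$ has been independently kept with probability $\rho$, and
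otherwise redrawn from $\pi_i$.

\begin{proposition}\label{noise}
For $n\ge2$, with a constant independent of $n$ and of the $\pi_i$,
\[
\pi\Big(\sup_{0\le\rho\le1}|T_\rho f|>\Lambda\Big)
\lesssim(\log n)^{23/24}\,\frac{\|f\|_{L^1(\pi)}}{\Lambda}.
\]
\end{proposition}
\begin{proof}
We may take $f\ge0$. By approximation we may suppose that the weights are
rational. Then $\pi$ is a coordinatewise image of the uniform law on some
$(\Z/q\Z)^n$, and it suffices to treat this group. Let $P$ resample one
uniformly chosen coordinate. Then {\bf (A')} holds, and $T_\rho=\E P^K$
with $K$ Poisson of mean $n\log(1/\rho)$.

If $\rho\ge1/n$, this mean is at most $n^2$. For $i>n^2$, the Poisson weight
of $i$ increases with the mean on $[0,n^2]$. Therefore
\[
T_\rho f\le\max_{t\le n^2}P^tf+e^{-n^2(\Id-P)}f.
\]
If $\rho\le1/n$, comparing the probabilities of keeping a given set of
coordinates gives $T_\rho f\le(1-1/n)^{-n}T_{1/n}f\le4T_{1/n}f$. Apply
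Theorem \ref{main} and Markov's inequality.
\end{proof}

{\bf Comparison with earlier bounds.}

$\bullet$ The weak type input in \cite{HKS} is Hopf's inequality for time
averages of the noise semigroup. Dominating a single $T_\rho$ pointwise by
these averages costs a factor of order $\sqrt n$. Proposition \ref{general}
would give $\log n$, the order obtained in \cite{SS} for the Euclidean heat
semigroup. We know of no earlier $o(\log n)$ bound on the cube. In the
Euclidean case, \cite{WYZZZ} is stronger than anything our argument gives.

$\bullet$ Talagrand's convolution conjecture concerns an improvement of
Markov's inequality at one fixed $\rho$. It was treated in Gaussian space
by Eldan and Lee \cite{EL} and Lehec \cite{Leh}, and recently on the cube
\cite{LGF,Sha}. That is a different statement from Proposition \ref{noise}.
With \cite{EL,LGF} we share the device of observing the density along the
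time-reversed process.

\subsection{Convolution powers in ergodic theory}

Let a countable abelian group $\Gamma$ act by measure preserving maps on a
$\sigma$-finite space $(\mathcal{X},\nu)$, and write
$\mu f(x)=\sum_g\mu(g)f(gx)$.

\begin{proposition}
For every symmetric probability $\mu$ on $\Gamma$ and $N\ge2$,
\[
\nu\Big(\max_{t\le N}|\mu^tf|>\Lambda\Big)
\lesssim(\log N)^{23/24}\,\frac{\|f\|_{L^1(\nu)}}{\Lambda}.
\]
\end{proposition}
\begin{proof}
Take $f\ge0$. Theorem \ref{main} remains true if the kernels $\mu^{*t}$ are
restricted to a finite set $S\ni0$. Following Calder\'on's transference
argument \cite{Cal}, apply it to $g\mapsto f(gx)\one_{V+S}(g)$, where $V$
is a F{\o}lner set. Integrate in $x$, divide by $|V|$, and let
$|V+S|/|V|\to1$. Finally let $S$ increase to $\Gamma$.
\end{proof}

Unlike the results of \cite{BC,Wed}, this asks nothing of the tails of
$\mu$. On the other hand its constant grows with $N$, so it does not yield
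almost everywhere convergence in $L^1$.

\section{Tightness -- what commutativity buys}

The proof of Proposition \ref{general} works equally well with any
reversible measure in place of the counting measure. In that generality the
logarithm cannot be reduced. We include an example, in the spirit of
Ornstein's \cite{Orn68}, to display the mechanism which Theorem \ref{main}
excludes.

\begin{proposition}\label{example}
For $N=2^L\ge4$ there are a finite reversible chain and a probability
density $f$ such that $\max_{t\le N}P^tf\ge cL$ on a set of stationary
probability at least $1/3$, where $c>0$ is universal.
\end{proposition}

{\bf Comments.} In this example (see the Appendix) a clock deposits mass at
the site $i$ at time $i+1$, and the binary digits of the site are then
forgotten one scale after another. On the commutative side we have no lower
bound tending to infinity, and we see no reason for $23/24$ to be the true
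exponent. Our method examines each scale separately. It does not exclude
many very small losses of information adding up over a long range of
scales, and we expect that a bounded constant would require an argument
linking distant scales.

\section{Conclusion}

The possibility of reordering the increments of a walk is enough to improve
the weak type $(1,1)$ bound valid for all reversible chains. The improvement
is uniform over abelian groups and symmetric step distributions, and gives
a sublogarithmic bound for the noise operator in every product of finite
probability spaces. Whether the remaining growth can be removed is the main
question left open.

\section{Appendix -- proofs}

{\bf Proof of Theorem \ref{main}.}
We may assume that {\bf (A)} also holds, that $f\ge0$ has sum $1$, and that
$N=2^L$ with $L$ larger than a universal constant. Write
$X_t=X_0+y_1+\dots+y_t$, with independent increments of law $\mu$. Let $k$
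be the power of two such that $k^{24}\le L<(2k)^{24}$. We prove that, for
every $\lambda>0$,
\begin{equation}\label{goal}
\Big|\Big\{\max_{t\le N}F_t>C\lambda L/k\Big\}\Big|\lesssim1/\lambda ,
\end{equation}
which is the theorem. To each scale $l$ with $k\le l<L$ we attach the
integers
\[
s=2^l,\qquad \ell=s/k,\qquad\delta'=s/k^2,\qquad\delta=s/k^{10}.
\]
Dyadic intervals of length $\ell$ are called {\em cells}. We also put
$M=k^8$ and $H=k^{10}\lceil\log L\rceil$. Averages over $l$ are taken over
$k\le l<L$.

\medskip
{\em Step 1: the density along the path.}
The reversed walk is Markov, and moves from $x$ at time $t$ to $z$ with
probability $F_{t-1}(z)\mu(x-z)/F_t(x)$. Hence $1/F_t(X_t)$ is a
supermartingale in reverse time. Put
\[
\Lambda_i=\lambda L^{4(i+1)},\qquad
\tau_i=\inf\{t:F_t(X_t)\le\Lambda_i\}.
\]
Call a path {\em tame} if
\begin{itemize}
\item[(i)] $F_T(X_T)\le\Lambda_0$ in case $T<\infty$;
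\item[(ii)] $F_t(X_t)\le\Lambda_{i+1}$ whenever $i\le H+2$ and
$\tau_i\le t\le8N$.
\end{itemize}
Since $\sum_tm_t\le\lambda$, Proposition \ref{general} shows that (i) fails
with probability $O(\lambda L/\Lambda_0)$. For a given $i$, (ii) fails with
probability at most $L^{-4}$: stop the reversed walk when the density first
exceeds $\Lambda_{i+1}$, and apply the maximal inequality for nonnegative
supermartingales. Thus
\begin{equation}\label{tame}
\P(\text{not tame})\lesssim L^{-3}.
\end{equation}

An index $0\le j<H$ and the origin $0\le o<N$ will be chosen in Step 3.
Put $\tau=\min(\tau_{j+3},T)$. Let $R_l$ be the union of the cells of scale
$l$ contained in $[Ms,2N]$, and define
\[
E_l=\{T<\infty,\ T-\tau\le\delta\},\qquad\Pi_l=E_l\cap\{T\in R_l\}.
\]
Both events are determined at time $T$. Abbreviate $m^l_A=m_A^{\Pi_l}$ and
$m^l=m^l_{\Z}$. As $l$ grows, $E_l$ increases and $R_l$ decreases. A given
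path therefore belongs to $\Pi_l$ for an interval of values of $l$, and
\begin{equation}\label{var}
\sum_l\P(\Pi_l\triangle\Pi_{l+1})\le2.
\end{equation}
We also have
\begin{equation}\label{flat}
\sum_le_l\lesssim\log^2L,\qquad\text{where }
e_l=\lambda^{-1}\langle m^l,(P^s-P^{2s})m^l\rangle.
\end{equation}
To see this we use the Rademacher--Menshov decomposition. The sequence
$(m^l)$ is a difference of two nonnegative increasing sequences, both
bounded by $\lambda$ and of mass at most $1$. Each term of such a sequence
is a sum of $O(\log L)$ of its increments $d$ over dyadic ranges of
indices. Summing over all dyadic ranges,
$\sum_d\|d\|^2\lesssim\lambda\log L$. The operators $P^{2^l}-P^{2^{l+1}}$
are positive semidefinite with sum at most $\Id$, so Cauchy--Schwarz gives
\eqref{flat}.

\medskip
{\em Step 2: resampling early increments.}
Let $\varphi(z)=\min(1,\Lambda_{j+2}/z)$ and $\phi_t=\varphi(F_t(X_t))$ for
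$0\le t\le8N$. This is a reverse supermartingale with values in $[0,1]$,
which has two consequences. First,
$\E(\phi_t-\phi_{t-1})^2\le\E(1-\phi_{t-1})^2-\E(1-\phi_t)^2$, so that
\begin{equation}\label{qv}
\sum_t\E(\phi_t-\phi_{t-1})^2\le1.
\end{equation}
Second, let $U$ be the number of upcrossings of $[1/4,3/4]$ by $(\phi_t)$.
The reversed sequence has at least $U-1$ upcrossings, and Dubins'
inequality \cite{Dub} gives $\P(U\ge n+1)\le3^{-n}$. Hence, for any event
$B$,
\begin{equation}\label{up}
\E[U\one_B]\lesssim(\P(B)+1/L)\log L.
\end{equation}

At scale $l$, define
\[
Y_c=\frac1\delta\sum_{a=0}^{\delta-1}(\phi_{c+a}-\phi_{c-3\delta+a})
=(\kappa_l*\phi)_c.
\]
The kernel satisfies
$|\widehat\kappa_l(\theta)|\lesssim\min(\delta|\theta|,(\delta|\theta|)^{-1})$
on $[-\pi,\pi]$. As $\delta$ doubles with $l$, we have
$\sum_l|\widehat\kappa_l|^2\lesssim1$. Let $y,y'$ have law $\mu$ and be
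independent of each other and of the walk. Put
\[
g_t=\varphi(F_t(X_{t-1}+y))-\varphi(F_t(X_{t-1}+y'))\qquad(1\le t\le8N),
\]
and $g_t=0$ otherwise. Subtracting $\phi_{t-1}$ from both terms, \eqref{qv}
gives $\sum_t\E g_t^2\le4$. By Plancherel's theorem,
\begin{equation}\label{planch}
\sum_l\gamma_l\lesssim1,\qquad\text{where }
\gamma_l=\sum_c\E(\kappa_l*g)_c^2.
\end{equation}

Suppose that one increment $y_i$, with $i\le c-3\delta$, is replaced by an
independent copy. By commutativity, $X_t=\widehat X_{t-1}+y_i$ for $t\ge i$,
where $\widehat X$ is a copy of the walk independent of $y_i$. The change
in $Y_c$ therefore has the law of $(\kappa_l*g)_c$. If $Y'_c$ is obtained
by resampling a fixed set of at most $s$ such increments, the Efron--Stein
inequality \cite{ES}, applied conditionally on the others, gives
\begin{equation}\label{es}
\E(Y_c-Y'_c)^2\le s\,\E(\kappa_l*g)^2_c.
\end{equation}

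\medskip
{\em Step 3: exchanging blocks.}
Fix $l$ and integers $r\in[s,7s]$, $q\in[s/8,s/2]$. Give the pairs
$(t,\text{path})$ the counting measure times $\P$, divided by $\delta'$.
Here a path includes the coins that define $T$. Let $\bE$ denote
integration over the set
\[
\mathcal{Z}=\{\Pi_l\text{ holds},\ \ 0\le t-T-r-q<\delta',\ \
X_t\notin\Omega\}.
\]
It has mass at most $1$, and $t-T<8s$ on it.

Block number $i$ consists of the increments with index in
$(t-iq,t-(i-1)q]$, and $\eta_i$ denotes their sum. Call $i$ {\em early} if
$100\le i<100+M$. On $\mathcal{Z}$, blocks $1$ and $2$ lie after time
$T+s/2$. The early blocks lie between times $0$ and $T-4s$, because
$T\ge Ms$.

Given distinct early $i,i'$, exchange block $1$ with block $i$, and block
$2$ with block $i'$. This is a measure preserving involution which fixes
$t$ and $X_t$. Quantities attached to the new path are marked by a prime.
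Call a point of $\mathcal{Z}$ {\em good} if its image lies in $\mathcal{Z}$
and $T,T'$ belong to the same cell.

\begin{lemma}\label{swap}
One can choose $j$ and $o$ so that, for all $l,r,q,i,i'$, the points of
$\mathcal{Z}$ which are not good have mass at most $\beta_l$, where
$\beta_l$ depends only on $l$ and has average $O(k^{-8})$.
\end{lemma}
\begin{proof}
Let $C_l$ be the event that $T$ is finite and within $3\delta$ of an
endpoint of a cell. Let
\[
B_l=\{\text{not tame}\}\cup
\{T<\infty,\ T-\tau_{j+1}\le10s,\ T-\tau_{j+3}>\delta\}.
\]
We discard three parts of $\mathcal{Z}$.

(a) Discard the points where the path is not tame, or $C_l$ holds, or
$t-T-r-q$ is within $3\delta$ of $0$ or $\delta'$. Their mass is at most
$\P(C_l)+O(k^{-8})$. At the remaining points, $\phi\le L^{-4}$ before time
$T-\delta$, and $\phi=1$ from time $T$ on. Hence $Y_c\ge7/8$ for all
$c\in[T,T+\delta)$.

(b) Discard the points where $Y'_c<3/4$ for all these $c$. At such a point
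the mean of $64(Y_c-Y'_c)^2$ over $c\in[T,T+\delta)$ is at least $1$. Only
pairs $(c,t)$ with $-\delta<t-c-r-q<\delta'$ occur. For a fixed pair of
this kind, blocks $1,2$ lie after $c+\delta$ and the early blocks lie
before $c-3\delta$. So, as far as $Y_c$ is concerned, the exchange is a
resampling of $2q\le s$ increments, and \eqref{es} applies. For each $c$
there are at most $2\delta'$ values of $t$. The discarded mass is thus
$O(s\gamma_l/\delta)=O(k^{10}\gamma_l)$.

(c) At each remaining point, $\phi'$ is at most $1/4$ at some time and at
least $3/4$ at a later time, both in
$[T-3\delta,T+2\delta)\subset[t-10s,t]$. Discard the points where the new
path lies in $B_l$. A given path has an upcrossing within $[t-10s,t]$ for
at most $(20s+1)U$ values of $t$. Since the exchange preserves the measure,
\eqref{up} bounds the discarded mass by $O(k^2(\P(B_l)+1/L)\log L)$.

Consider a point which has not been discarded. The large value of $\phi'$
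gives $\tau'_{j+3}<T+2\delta$. The small value and (ii) give
$\tau'_{j+1}>T-3\delta$. Since $X'_t=X_t\notin\Omega$, we have $T'\le t$ by
\eqref{off}, and then $T'\ge\tau'_{j+1}$ by (i). In particular
$T'-\tau'_{j+1}\le10s$. As the new path avoids $B_l$, it follows that
$T'-\tau'_{j+3}\le\delta$. So the new path is in $E_l$, and
$|T'-T|<3\delta$. In view of (a), the point is good. We may therefore take
\[
\beta_l=C\big(k^{-8}+\P(C_l)+k^{10}\gamma_l+k^2\P(B_l)\log L\big).
\]

It remains to average. The mean of $\P(C_l)$ over $o$ is
$O(\delta/\ell)=O(k^{-9})$. With $p(i,z)=\P(T<\infty,\ T-\tau_i\le z)$, the
second event in $B_l$ has probability
\[
[p(j+1,10s)-p(j+3,10s)]+[p(j+3,10s)-p(j+3,\delta)].
\]
The first bracket has mean at most $2/H$ over $j$. The second has mean
$O(\log k/L)$ over $l$. Together with \eqref{tame} and \eqref{planch}, this
shows that the mean of $\beta_l$ over $(l,j,o)$ is $O(k^{-8})$, and some
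pair $(j,o)$ does at least as well.
\end{proof}

\medskip
{\em Step 4: little is forgotten at a typical scale.}
Let
\[
\Omega^*=\Big\{\sup_{n\ge0}P^n\one_\Omega>1/2\Big\}\supset\Omega.
\]
By \eqref{stein}, $|\Omega^*|\lesssim1/\lambda$.

\begin{lemma}\label{key}
There are numbers $\eps_l\ge0$, of average $O(k^{-2})$, with the following
property. If $\mathcal{A}$ is the family of dyadic intervals of any fixed
length at least $\ell$, and $r,r'\in[s,7s]$ are even, then
\[
\sum_{x\notin\Omega^*}\sum_{A\in\mathcal{A}}
|P^rm^l_A(x)-P^{r'}m_A^l(x)|^2\le\lambda\eps_l^2.
\]
\end{lemma}
\begin{proof}
Take $r,q$ as in Step 3, put $Q=P^q$, and let $\eta,\tilde\eta$ be
independent with law $\mu^{*q}$. Define
\[
W_A=\frac1{\delta'}\sum_{u=0}^{\delta'-1}P^{r-q+u}m^l_A,\qquad
S=\sum_AW_A,\qquad w=(QW_A)_{A\in\mathcal{A}}.
\]
We view $w(x)$ as a vector of $\ell^2(\mathcal{A})$, with norm $|w(x)|$.
Then $|w|\le\lambda$ and $\sum_x|w(x)|^2\le\lambda$. Put
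\[
v(x,\eta)=\frac{w(x-\eta)-Qw(x)}{\lambda},\qquad
V(x)=\lambda^2\E|v(x,\eta)|^2=Q|w|^2(x)-|Qw(x)|^2.
\]
Thus $|v|\le2$, $\E v(x,\eta)=0$ and $\sum_xV(x)\le\lambda$. We first bound
\[
\mathcal{D}=\lambda^{-1}\sum_{x\notin\Omega}V(x)\le1.
\]

Let $A(T)\in\mathcal{A}$ be the interval containing $T$. By the strong
Markov property, the $\bE$-mass of
$\{X_t=x,\ A(T)=A,\ \eta_1=z_1,\ \eta_2=z_2\}$ equals
\[
\one_{\{x\notin\Omega\}}\,W_A(x-z_1-z_2)\,\mu^{*q}(z_1)\mu^{*q}(z_2).
\]
Since $v$ is centered, this gives
\[
\bE\,v_{A(T)}(X_t,\eta_1)=\mathcal{D}
\]
and
\[
\bE\langle v(X_t,\eta_1),v(X_t,\eta_2)\rangle
=\sum_{x\notin\Omega}\E\big[(S(x-\eta-\tilde\eta)-S(x))
\langle v(x,\eta),v(x,\tilde\eta)\rangle\big].
\]
As $r-q\ge s/2$ and $2q\le s$, the spectral theorem yields
\[
\sum_x\E(S(x-\eta-\tilde\eta)-S(x))^2
=2\langle S,(\Id-P^{2q})S\rangle\le2\lambda e_l.
\]
Also $\sum_x\E\langle v(x,\eta),v(x,\tilde\eta)\rangle^2\le4/\lambda$.
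Hence $|\bE\langle v(X_t,\eta_1),v(X_t,\eta_2)\rangle|\lesssim\sqrt{e_l}$.

The exchange of Step 3 maps the good points onto themselves, and preserves
$X_t$ and $A(T)$ there. Consequently, for distinct early $i,i'$,
\[
\bE\,v_{A(T)}(X_t,\eta_i)\ge\mathcal{D}-C\beta_l,\qquad
|\bE\langle v(X_t,\eta_i),v(X_t,\eta_{i'})\rangle|
\lesssim\sqrt{e_l}+\beta_l.
\]
Let $\bar v$ be the mean of $v(X_t,\eta_i)$ over the $M$ early indices. Then
$\mathcal{D}-C\beta_l\le\bE|\bar v|\le(\bE|\bar v|^2)^{1/2}$. Expanding the
square, and recalling that $\mathcal{D}\le1$, we get
\begin{equation}\label{D}
\mathcal{D}\lesssim(k^{-8}+\beta_l+\sqrt{e_l})^{1/2}.
\end{equation}

Next we replace $\one_{\Omega^c}$ by its smoothed version
$\chi=1-P^\delta\one_\Omega$. We have
\[
\sum_x\chi(x)V(x)=\lambda\mathcal{D}+
\langle\one_\Omega,(\Id-P^\delta)V\rangle.
\]
For the first part of $V$,
$\|(\Id-P^\delta)Q|w|^2\|\lesssim(\delta/q)\lambda^{3/2}$. For the second,
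with $\zeta$ of law $\mu^{*\delta}$,
\[
\|(\Id-P^\delta)|Qw|^2\|^2\le
4\lambda^2\sum_x\E|Qw(x+\zeta)-Qw(x)|^2\lesssim(\delta/q)\lambda^3.
\]
As $\|\one_\Omega\|\le\lambda^{-1/2}$, we obtain
$\sum_x\chi(x) V(x)\lesssim\lambda(\mathcal{D}+k^{-5})$. Moreover,
\[
\sum_x\E(\chi(x+\eta)-\chi(x))^2\le2e'_l/\lambda,\qquad\text{where }
e'_l=\lambda\langle\one_\Omega,(P^\delta-P^s)\one_\Omega\rangle,
\]
and $\sum_le'_l\lesssim\log k$ by telescoping.

If $x\notin\Omega^*$ then $\chi(x)\ge1/2$, so that either
$\chi(x+\eta)\ge1/4$ or $|\chi(x+\eta)-\chi(x)|\ge1/4$. By Jensen's
inequality,
\begin{align*}
\sum_{x\notin\Omega^*}|Q^2w(x)-w(x)|^2
&\le\sum_{x\notin\Omega^*}\E|Qw(x+\eta)-w(x)|^2\\
&\lesssim\sum_x\chi(x)V(x)+\lambda e_l'
\ \lesssim\ \lambda(\mathcal{D}+k^{-5}+e'_l).
\end{align*}
In $\ell^2(\Gamma\times\mathcal{A})$, the distance from $w$ to
$(P^rm^l_A)_A$ is $O(\sqrt\lambda\,\delta'/s)=O(\sqrt\lambda\,k^{-2})$.
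This proves the inequality of the lemma for the pair $(r,r+2q)$, with
\[
\eps_l^2=C\big[(k^{-8}+\beta_l+\sqrt{e_l})^{1/2}+e'_l\big].
\]
Any two even numbers of $[s,7s]$ are joined, within this range, by a
bounded number of steps $\pm2q$ with $q\in[s/8,s/2]$. Finally,
Lemma \ref{swap}, \eqref{flat} and Jensen's inequality show that $\eps_l^2$
has average $O(k^{-4})$.
\end{proof}

\medskip
{\em Step 5: reduction to the events $E_l$.}
Call a term {\em negligible} if, for all $t\le N$, it is dominated on
$\Gamma\setminus\Omega^*$ by a single function of norm
$O(\sqrt\lambda L/k)$. For $x\notin\Omega$, write
\[
F_t(x)=\P(\tau\ge a_k(t),X_t=x)+\sum_{l=k}^{L-1}h_l(t,x),\qquad
h_l(t,x)=\P(\tau\in A_l(t),X_t=x).
\]
In the first term $a_k(t)\le T\le t$, so it is negligible by Lemma
\ref{scales} with both indices equal to $k+2$.

We next move $t$ to a grid. Let $\Lambda_*=\Lambda_{H+3}$ and
$d=\lceil(2H+9)\log_2L\rceil$, so that
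$2^{-d}\sqrt{\Lambda_*}\le\sqrt\lambda/L$. Let $t_l$ be the left endpoint
of the dyadic interval of length $\max(1,2^{l-d})$ containing $t$. Note
that $A_l(t_l)=A_l(t)$. For a dyadic interval $A=[a,b)$ of length $s$ with
$0<b\le N$, put $n_A(x)=\P(\tau\in A,X_b=x)$. Then $h_l(t,\cdot)$ is a sum
of at most three terms $P^{t-b}n_A$. Split $n_A=n'_A+n''_A$, where $n'_A$
is the restriction to $\{F_b>\Lambda_*\}$.

Only paths which are not tame contribute to $n'_A$, so
$\sum_A\|n'_A\|_1\lesssim L^{-3}$ at each scale. By Proposition
\ref{general}, the set
\[
\Omega'=\bigcup_{l}\bigcup_A\Big\{\max_{u\le N}P^un'_A>\lambda/L\Big\}
\]
has size $O(1/\lambda)$. Outside it, the $n'_A$ contribute at most
$3\lambda$ in total. As for the other part, $n''_A\le\Lambda_*$ gives
$\sum_A\|n_A''\|^2\le\Lambda_*$. Replacing $t$ by $t_l$ changes
$P^{t-b}n''_A$ by at most $2^{-d}sD_sn_A''$. By \eqref{deriv}, this error
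has norm $O(\sqrt\lambda/L)$ at each scale. Outside $\Omega^*\cup\Omega'$
we thus have
\[
F_t\le3\lambda+\sum_lh_l(t_l,\cdot)+\text{negligible}.
\]

For $x\notin\Omega$, the paths counted by $h_l(t_l,x)$ satisfy
$t_l-6s<\tau\le T\le t_l$. Those not in $E_l$ belong to
$G_l=\{\delta<T-\tau\le6s\}$, and $\sum_l\P(G_l)\lesssim\log k$. By Lemma
\ref{scales}, applied to windows of length $8s$ and to the grid of the
$t_l$, their total contribution has norm at most
\[
Cd\sum_l\sqrt{\lambda\P(G_l)}\lesssim
k^{10}\log^2L\,\sqrt{\lambda L\log k}\lesssim\sqrt\lambda\,L/k.
\]
For those in $E_l$, the time $T$ lies in
$A_l^+(t)=[a_{l+1}(t),a_l(t)+s)$. This set is a union of at most four
dyadic intervals of length $s$, and is contained in
$A_l(t)\cup A_{l-1}(t)$. It remains to bound
\begin{equation}\label{remain}
\sum_{l=k}^{L-1}\ \sum_{i\in A_l^+(t)}P^{t_l-i}m_i^{E_l}.
\end{equation}

\medskip
{\em Step 6: grouping the scales.}
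Let $\bar t$ be the left endpoint of the cell containing $t_l$, and $b_i$
the right endpoint of the cell containing $i$. We replace the exponent
$t_l-i$ in \eqref{remain} by $\bar t-b_i$, which is a multiple of $\ell$
in $[s,6s)$. To estimate the error, let $A=[a,b)\subset A_l^+(t)$ be dyadic
of length $s$, and put
\[
h=\sum_{i\in A}P^{b-i}m^{E_l}_i,\qquad
\bar h=\sum_{i\in A}P^{b-b_i}m^{E_l}_i.
\]
Since $\bar t-b\ge s$,
\[
|P^{t_l-b}h-P^{\bar t-b}\bar h|\le
\ell D_sh+\sup_{u\ge0}|P^uP^s(h-\bar h)|.
\]
For any $g$ we have
$|\langle P^s(h-\bar h),g\rangle|\le\langle m_A^{E_l},\ell D_sg\rangle$.
By \eqref{stein} and \eqref{deriv}, both terms on the right therefore have
norm $O(\|m_A^{E_l}\|/k)$. We sum squares over $A$, and then sum over $l$.
The replacement costs a negligible term.

After it, each cell contributes at most $\lambda$, and each scale at most
$4k\lambda$. The scale $l$ contributes nothing unless $t>s$. If
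$t\ge(M+6)s$ then $A_l^+(t)\subset R_l$, and $E_l$ can be replaced by
$\Pi_l$. For a given $t$, only $O(\log k)$ scales lie between these two
cases, and they contribute $O(\lambda k\log k)$.

For the other scales, Lemma \ref{key} applied to cells lets us change every
exponent to $s$. There are at most $6k$ possible exponents, and for a given
$t$ each is used by at most one cell. The error at scale $l$ thus has norm
$O(k\eps_l\sqrt\lambda)$, and the sum of these errors is negligible. We are
left with at most
\[
\sum_lP^{2^l}m^l_{A_l^+(t)}.
\]

Put $l_0=k\lfloor l/k\rfloor$. For a dyadic interval $A$ of length $2^l$,
\[
P^{2^l}m_A^l-P^{2^{l_0}}m_A^{l_0}=\sum_{n=l_0}^{l-1}
\Big[P^{2^{n+1}}(m_A^{n+1}-m_A^n)+(P^{2^{n+1}}-P^{2^n})m^n_A\Big].
\]
Take the $\ell^2$ norm over $A$ and $x\notin\Omega^*$. By \eqref{disjoint}
and Lemma \ref{key} at scale $n$, it is at most
\[
C\sqrt\lambda\sum_{n=l_0}^{l-1}
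\big(\P(\Pi_n\triangle\Pi_{n+1})^{1/2}+\eps_n\big).
\]
Each $n$ occurs for at most $k$ values of $l$. By \eqref{var}, the sum over
$l$ is $O(\sqrt\lambda\,k(\sqrt L+Lk^{-2}))$, so replacing $l$ by $l_0$
costs a negligible term.

The scales which share a value of $l_0$ now involve the same operator and
the same event, and their sets $A_l^+(t)$ overlap at most twice. Together
they contribute at most
\[
2P^{2^{l_0}}m^{l_0}\le2\lambda.
\]
There are at most $L/k$ values of $l_0$. We conclude that, outside
$\Omega^*\cup\Omega'$,
\[
\max_{t\le N}F_t\le C\lambda L/k+\mathcal{R},\qquad
\|\mathcal{R}\|\lesssim\sqrt\lambda\,L/k.
\]
Since $|\Omega^*\cup\Omega'|\lesssim1/\lambda$, Chebyshev's inequality
gives \eqref{goal}. \qed

\bigskip
{\bf Proof of Proposition \ref{example}.}
On the sites $\{0,\dots,N-1\}$, let $\mathsf{E}_j$ be the operator of
averaging over standard dyadic blocks of length $2^j$, and put
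$K=2^{-L}\Id+\sum_{j=1}^L2^{-j}\mathsf{E}_j$. Add clock states
$c_0,\dots,c_{N-1}$. For a large parameter $R$, assign the conductances
\[
\frac{R^i}{N-i}\ \text{ to }(c_i,i),\qquad
R^i\Big(1-\frac1{N-i}\Big)\ \text{ to }(c_i,c_{i+1}),\qquad
R^NK(x,z)\ \text{ to }(x,z).
\]
Let $f$ be the density of the unit mass at $c_0$. As $R\to\infty$, the
stationary law tends to the uniform law on the sites. In the limit, the
chain started at $c_0$ leaves the clock for the site $i$ at time $i+1$ with
probability $1/N$, and then follows $K$. Hence, for each site $x$,
\[
P^{x+1}f(x)\longrightarrow\sum_{i\le x}K^{x-i}(i,x).
\]

Let $j\ge2$, and suppose that $x$ is in the right half of its block of
length $2^j$. If $i$ is in the first quarter of this block, then
$2^{j-2}\le x-i\le2^j$. With probability at least $\frac14(1-e^{-1/4})$,
the largest index used during $x-i$ steps of $K$ is exactly $j$. So
$K^{x-i}(i,x)\ge c2^{-j}$, and this quarter contributes at least $c/4$ to
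the sum. The quarters obtained for different $j$ are disjoint. At least half
of the sites admit $(L-1)/2$ or more such values of $j$. It remains to take
$R$ large. \qed

\end{document}
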